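\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Curv}{\mathrm{Curv}}
\newcommand{\Schur}{\mathbb{S}}

\begin{document}

\title[Exact degrees for orthogonal tensor decomposition]{The exact degree of the equations for orthogonal and unitary tensor decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boralevi, Draisma, Horobe\c{t} and Robeva proved that orthogonally decomposable tensors, whether ordinary, symmetric or alternating, and whether real or complex, are cut out by real equations of degree at most four. They left open whether degree four is needed. We determine the least possible degree in all six scenarios, for every order and all dimensions.

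Quartics are needed precisely for alternating tensors of order three on a space of dimension at least nine. In particular, two explicit cubic identities characterise the unitarily decomposable alternating tensors of every order at least four. We also show that in none of the six scenarios is the vanishing ideal generated in a degree independent of the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The singular value decomposition writes a matrix as a sum of rank-one matrices with mutually orthogonal row spaces and mutually orthogonal column spaces. For tensors of order $d\geq 3$, the existence of such a decomposition is a strong restriction. This paper determines the degree of the polynomials needed to detect it.

Let $K\in\{\RR,\CC\}$, and let $V,V_1,\ldots,V_d$ be finite-dimensional inner product spaces over $K$, Hermitian if $K=\CC$. Put $n:=\dim V$. Let $\cT$ be the space $V_1\otimes\cdots\otimes V_d$ of \emph{ordinary} tensors, the space $\Sym_d(V)$ of \emph{symmetric} tensors, or the space $\Alt_d(V)$ of \emph{alternating} tensors. The \emph{product tensors} in $\cT$ are the scalar multiples of $v_1\otimes\cdots\otimes v_d$, of $v^{\otimes d}$, and of $v_1\wedge\cdots\wedge v_d$, respectively.

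\begin{de}
A tensor in $\cT$ is \emph{odeco} (for $K=\RR$) or \emph{udeco} (for $K=\CC$) if it has the respective form
\[
\sum_i v_{i1}\otimes\cdots\otimes v_{id},\qquad
\sum_i \pm v_i^{\otimes d},\qquad
\sum_i v_{i1}\wedge\cdots\wedge v_{id}.
\]
Here we require, for $i\neq l$, that $v_{ij}\perp v_{lj}$ for all $j$ in the first case, that $v_i\perp v_l$ in the second, and that $v_{ij}\perp v_{lj'}$ for all $j,j'$ in the third. We write $X\subseteq\cT$ for the set of these tensors.
\end{de}

\begin{de}
The \emph{defining degree} $\delta$ is the least $D$ such that $X$ is the common zero set of real polynomials of degree at most $D$ on the real vector space underlying $\cT$.
\end{de}

The Main Theorem of Boralevi, Draisma, Horobe\c{t} and Robeva \cite{BDHR} gives upper bounds for $\delta$. For alternating tensors their bound is $4$, in every order and over both fields, and they leave open whether equations of lower degree suffice.

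Let $k$ be the largest possible number of nonzero terms in a decomposition, so that $k=\min_j\dim V_j$, $k=n$, or $k=\lfloor n/d\rfloor$. If $k\leq1$, then $X$ is the cone over a Segre, Veronese or Grassmann variety, and classically either $X=\cT$ or $\delta=2$. Our main result covers all other cases.

\begin{thm}[Main Theorem]
Let $d\geq3$ and $k\geq2$. The defining degree $\delta$ has the following exact values.
\begin{center}
\upshape
\begin{tabular}{|l||c|c|}
\hline
& odeco (over $\RR$) & udeco (over $\CC$)\\
\hline\hline
ordinary or symmetric & $2$ & $3$\\
\hline
alternating, $d\geq4$ & $2$ & $\mathbf{3}$\\
\hline
alternating, $d=3$, $n=6,7$ & $2$ & $\mathbf{3}$\\
\hline
alternating, $d=3$, $n=8$ & $\mathbf{3}$ & $\mathbf{3}$\\
\hline
alternating, $d=3$, $n\geq9$ & $\mathbf{4}$ & $\mathbf{4}$\\
\hline
\end{tabular}
\end{center}
\end{thm}

\begin{re}
We comment on the entries of the table.
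\begin{enumerate}
\item The bold entries are new. The real entry for $d\geq4$ follows from a theorem of Nagy \cite{Nagy} and Papadopoulos \cite{Pap} on orthogonal Pl\"ucker relations. The remaining entries are in \cite{BDHR}.
\item For $K=\CC$ and $d\geq4$, the cubics are those of Lemma~\ref{lm:Cubics}. One family says that every contraction with a vector satisfies the Casimir identity of \cite{BDHR}. The other compares the Gram operators of two flattenings.
\item It was known that the particular quadrics and cubics of \cite{BDHR} do not suffice for alternating three-tensors. The last row says that \emph{no} equations of degree at most three suffice. For $n\geq9$ we identify the set that all such equations cut out; see Proposition~\ref{prop:CubicHull}.
\item A second question in \cite{BDHR} is whether their equations generate the ideal of $X$. The answer is negative in all six scenarios, and no other equations of bounded degree will do; see Proposition~\ref{prop:Ideal}.
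\end{enumerate}
\end{re}

Section~\ref{sec:Background} recalls earlier work and sets up notation. Section~\ref{sec:Three} treats alternating tensors of order three, and Section~\ref{sec:Higher} treats higher order and completes the proof of the Main Theorem. Section~\ref{sec:Concluding} discusses the ideal.

\section{Background}\label{sec:Background}

By an \emph{equation of $X$} we mean a polynomial in the coordinates of a tensor, and in their conjugates if $K=\CC$, that vanishes on $X$. For $K=\CC$ we allow complex coefficients, since we may pass to real and imaginary parts. As $X$ is stable under scalars from $K$, the homogeneous components of an equation are equations. For $K=\CC$, so are its components of bidegree $(a,b)$ in the coordinates and their conjugates. The following lemma is standard.

\begin{lm}\label{lm:Secant}
Let $K=\CC$. A holomorphic polynomial of degree at most $r$ that vanishes on all sums of $r$ product tensors is zero. In particular, $X$ has no nonzero equation of bidegree $(a,0)$ or $(0,a)$ with $a\leq k$.
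\end{lm}

\begin{proof}
We may assume that the polynomial $f$ is homogeneous of degree $a\leq r$. The coefficient of $\lambda_1\cdots\lambda_a$ in $f(\sum_i\lambda_iT_i)$ shows that the polarisation of $f$ vanishes on all $a$-tuples of product tensors. These span $\cT$, so $f=0$. For the second statement, unitary groups are Zariski dense in general linear groups. So a holomorphic equation vanishes on the general linear translates of $X$, which are dense among the sums of $k$ product tensors.
\end{proof}

The next lower bounds are noted in \cite{BDHR}. We include a proof.

\begin{prop}\label{prop:Lower}
Let $d\geq3$ and $k\geq2$. Then $\delta\geq2$ if $K=\RR$, and $\delta\geq3$ if $K=\CC$.
\end{prop}

\begin{proof}
Product tensors span $\cT$, so there are no linear equations. Let $K=\CC$. An equation of bidegree $(1,1)$ is a sesquilinear form $h$ with $h(T,T)=0$ for all product tensors $T$. These have a holomorphic parametrisation, so $h(T,T')=0$ for all pairs of product tensors, and $h=0$. Lemma~\ref{lm:Secant} excludes the other quadrics.

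It remains to see that $X\neq\cT$. Consider the flattening that separates the first factor from the rest. In the ordinary and symmetric cases, its rank equals the tensor rank for every element of $X$. This fails for the symmetrisation of $e_2\otimes e_1^{\otimes(d-1)}$, where the two ranks are $2$ and $d$. In the alternating case, the flattening rank of an element of $X$ is divisible by $d$, whereas it is $d+2$ for $e_1\wedge\cdots\wedge e_{d-2}\wedge(e_{d-1}\wedge e_d+e_{d+1}\wedge e_{d+2})$.
\end{proof}

The study of the equations of $X$ began with Robeva's quadrics for real symmetric tensors \cite{Robeva}. We use two earlier upper bounds.

\begin{thm}[{\cite[Main Theorem]{BDHR}}]\label{thm:BDHR}
Let $d\geq3$. For ordinary and symmetric tensors, $\delta\leq2$ over $\RR$ and $\delta\leq3$ over $\CC$. For alternating tensors, $\delta\leq4$ over both fields.
\end{thm}

\begin{thm}[\cite{Nagy,Pap}]\label{thm:Nagy}
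Let $K=\RR$ and $d\geq4$. An alternating $d$-linear form $T$ on $V$ is odeco if and only if, for all $z_1,\ldots,z_{d-2}\in V$, it is annihilated by the element $D\in\mathfrak{so}(V)$ defined by $(Dx|y)=T(z_1,\ldots,z_{d-2},x,y)$.
\end{thm}

The conditions in Theorem~\ref{thm:Nagy} are quadratic in $T$. The theorem was conjectured by Figueroa-O'Farrill and Papadopoulos \cite{FP}; see also \cite{GG} for $d=4$. By Proposition~\ref{prop:Lower}, it has no quadratic analogue for udeco tensors. A different complex problem, with a bilinear form in place of the Hermitian one, is studied by Koiran \cite{Koiran} and by Biaggi, Draisma and Seynnaeve \cite{BDS}. The latter show that Robeva's quadrics do not define the complex Zariski closure of the symmetric odeco three-tensors when $n\geq12$.

\medskip

From here through Section~\ref{sec:Higher} we work with alternating tensors. Replacing $V$ by its dual, we regard them as alternating multilinear forms on $V$. Inner products are linear in the first argument. For an orthonormal basis $e_1,\ldots,e_n$ of $V$, the $e_i\wedge e_j$ with $i<j$ are orthonormal in $\Lambda^2V$, and for alternating $m$-forms we set
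\[
(S|S'):=\sum_{i_1<\cdots<i_m}S(e_{i_1},\ldots,e_{i_m})\overline{S'(e_{i_1},\ldots,e_{i_m})}.
\]
Write $T_x:=T(x,\ldots)$ and $T_{x\wedge y}:=T(x,y,\ldots)$ for contractions, and extend the latter linearly to $\Lambda^2V$. Define positive semidefinite operators $H=H_T$ on $V$ and $G=G_T$ on $\Lambda^2V$ by
\[
(Hx|y)=(T_x|T_y),\qquad (G\omega|\eta)=(T_\omega|T_\eta).
\]
Their entries have bidegree $(1,1)$ in $T$. Extending the terminology of \cite{BDHR} to any order, we call the cubic condition
\[
T(Hx,y,\ldots)=T(x,Hy,\ldots)\qquad\text{for all }x,y\in V
\]
the \emph{Casimir identity}. The dots stand for the remaining arguments, which are the same on both sides.

A form is \emph{supported} on a subspace $W$ if it vanishes as soon as one argument is orthogonal to $W$. It \emph{splits} along an orthogonal decomposition $V=\bigoplus_iW_i$ if it is a sum of forms supported on the $W_i$. It is \emph{indecomposable} if it splits along no decomposition with two nonzero summands. If $T$ has order at least three and splits, then $H$ and $G$ restrict to the corresponding operators of the summands on $W_i$ and $\Lambda^2W_i$, and $G$ kills $W_i\wedge W_j$ for $i\neq j$.

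In particular, let $T\in X$. Then $T=\sum_i\lambda_i\varepsilon_i$, where the $\varepsilon_i$ are volume forms of norm one on pairwise orthogonal $d$-dimensional subspaces. If $P_i$ denotes the orthogonal projection onto the $i$-th subspace, then
\begin{equation}\label{eq:HG}
H=\sum_i|\lambda_i|^2P_i,\qquad G=\sum_i|\lambda_i|^2\Lambda^2P_i.
\end{equation}
Hence the Casimir identity holds on $X$.

Call an endomorphism $A$ \emph{central} for a form $S$ if $S(Ax,y,\ldots)=S(x,Ay,\ldots)$ identically. This is the alternating version of Harrison's centre \cite{Harrison}.

\begin{lm}\label{lm:Central}
Let $S$ be an alternating form of order at least three.
\begin{enumerate}
\item If $A$ is central and self-adjoint, then $S$ splits along the eigenspaces of $A$.
\item If $K=\CC$, $S$ is indecomposable and $H_S$ is a scalar, then every central endomorphism is a scalar.
\end{enumerate}
\end{lm}

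\begin{proof}
For (1), centrality gives $S(x,y,\ldots)=0$ for eigenvectors $x,y$ with distinct eigenvalues.

For (2), let $A_j$ be the operator on all multilinear forms that substitutes $A$ into the $j$-th argument. Its adjoint for the standard inner product is $(A^*)_j$. Since $H_S$ is a scalar, the four tensors $A_1S$, $A_2S$, $A_1^*S$, $A_2^*S$ have the same norm, a fixed multiple of the Frobenius norm of $A$. Operators on different arguments commute, so $(A_1S|A_2S)=(A_2^*S|A_1^*S)$. Therefore
\[
\|A_1^*S-A_2^*S\|=\|A_1S-A_2S\|.
\]
Thus if $A$ is central, then so are $A+A^*$ and $\sqrt{-1}(A-A^*)$. Both are scalars by (1).
\end{proof}

\section{Tensors of order three}\label{sec:Three}

Throughout this section $T$ is an alternating three-form. For $K=\RR$ it defines a bracket on $V$ by $([x,y]|z)=T(x,y,z)$. The Jacobi identity for this bracket is quadratic in $T$. It holds on $X$, where the algebra is a sum of copies of $\mathfrak{so}_3$ and an abelian algebra.

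\subsection{Dimension at most eight}

In small dimension there are additional cubic equations.

\begin{lm}\label{lm:Pfaff}
If $n\leq8$ and $T\in X$, then
\begin{equation}\label{eq:Pfaff}
T_x\wedge T_x\wedge T_x=0\qquad\text{for all }x\in V.
\end{equation}
Equivalently, every two-form $T_x$ has rank at most four.
\end{lm}

\begin{proof}
The decomposition of $T$ has at most two terms, and each contributes a form of rank at most two to $T_x$.
\end{proof}

\begin{prop}\label{prop:SmallR}
Let $K=\RR$, and suppose that $T$ satisfies the Jacobi identity. If $n\leq7$, or if $n=8$ and \eqref{eq:Pfaff} holds, then $T$ is odeco.
\end{prop}

\begin{proof}
As in \cite{BDHR}, the Lie algebra $V$ has an invariant inner product, so it is the orthogonal sum of its centre and of compact simple ideals. The only compact simple Lie algebras of dimension at most eight are $\mathfrak{so}_3$ and $\mathfrak{su}_3$. The latter has dimension eight, and it violates \eqref{eq:Pfaff} because $\operatorname{ad}x$ has rank six for regular $x$. So all simple ideals are three-dimensional.
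\end{proof}

\begin{prop}\label{prop:SmallC}
Let $K=\CC$. If $T$ satisfies the Casimir identity and \eqref{eq:Pfaff}, then $T$ is udeco.
\end{prop}

\begin{proof}
Both hypotheses pass to the summands of a splitting. By Lemma~\ref{lm:Central}(1) and scaling, we may assume that $T$ is nonzero and indecomposable with $H=1$. We must show that $n=3$.

Let $\lambda>0$ be the maximum of $|T(x,y,z)|$ over unit vectors. It is attained at an orthonormal basis $e_1,e_2,e_3$ of a subspace $E$. Put $W:=E^\perp$. The functional $T(e_1,e_2,\cdot)$ attains its norm at $e_3$, so it vanishes on $W$. The same holds for the other pairs, and thus $T(E,E,W)=0$.

For nonzero $x\in E$, the form $T_x$ is therefore the sum of a form on $E$, of rank two and norm $\lambda\|x\|$, and a form $\omega_x$ on $W$. It follows that $\omega_x$ has rank at most two and norm $\mu\|x\|$, where $\mu:=\sqrt{1-\lambda^2}$. If $\mu=0$, then $T$ splits along $E\oplus W$, so $V=E$ as required.

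Suppose that $\mu>0$. Then the $\omega_x$ form a three-dimensional space of decomposable two-forms. By the classical description of linear spaces on a Grassmannian, either they have a common linear factor, or they are all supported on one three-dimensional subspace $F\subseteq W$.

In the first case $\omega_{e_i}=\alpha\wedge\beta_i$ with $\alpha,\beta_1,\beta_2,\beta_3$ independent. Choose $w,w_1,w_2,w_3\in W$ dual to these forms. Then $T_w(e_i,e_j)=0$ and $T_w(e_i,w_j)=-\delta_{ij}$. So $T_w$ has rank at least six, a contradiction.

In the second case, choose an orthonormal basis $f_1,f_2,f_3$ of $F$. Since $x\mapsto\omega_x/\mu$ is an isometry, we can choose the orthonormal basis of $E$ anew so that $\omega_{e_i}=\mu f_j^*\wedge f_l^*$ for each cyclic permutation $(i,j,l)$ of $(1,2,3)$. For $w\in W$ we have
\[
0=(Hw|e_i)=(T_w|T_{e_i})=\mu\,T(w,f_j,f_l),
\]
so $T(W,F,F)=0$. Hence $T_{f_1}$ is the sum of $\mu(e_2^*\wedge f_3^*-e_3^*\wedge f_2^*)$ and a form supported on $(E+F)^\perp$. The first summand already has rank four, so the second is zero. Now $\|T_{f_1}\|=1$ gives $\mu=\lambda=1/\sqrt2$. For $|\zeta|=1$, the unit vectors $x_i:=(e_i+\zeta f_i)/\sqrt2$ satisfy
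\[
T(x_1,x_2,x_3)=\frac{T(e_1,e_2,e_3)+3\mu\zeta^2}{2\sqrt2}.
\]
For suitable $\zeta$ this has modulus $(\lambda+3\mu)/(2\sqrt2)=1>\lambda$, again a contradiction.
\end{proof}

\begin{re}
The Casimir identity alone does not suffice for $n=7$. The sum of the seven coordinate three-forms indexed by the lines of the Fano plane has $H=3$. It is not udeco, as its flattening rank is $7$.
\end{re}

\subsection{Traceless tensors}

For the lower bounds we must control all equations of a given degree. Let $U:=V^*$, with basis $u_1,\ldots,u_n$ dual to an orthonormal basis $e_1,\ldots,e_n$ of $V$. Abbreviate $u_i\wedge u_j\wedge u_l$ to $u_{ijl}$, and similarly for other wedge products. For $K=\RR$ we identify $U$ with $V$. We write $\Schur_\lambda$ for Schur functors and $\sigma_\lambda$ for the irreducible representations of symmetric groups.

We use two classical decompositions. If $p+q\leq n$, then the tensors in $U^{\otimes p}\otimes V^{\otimes q}$ killed by every contraction of a factor $U$ with a factor $V$ form the $\GL(V)\times S_p\times S_q$-module
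\[
\bigoplus_{\lambda\vdash p,\ \mu\vdash q}V_{[\lambda,\mu]}\otimes\sigma_\lambda\otimes\sigma_\mu,
\]
with each $V_{[\lambda,\mu]}$ irreducible \cite{Koike}. If $K=\RR$ and $p\leq n$, then the tensors in $V^{\otimes p}$ killed by every contraction of two factors form the $\OO(V)\times S_p$-module $\bigoplus_{\lambda\vdash p}V_{[\lambda]}\otimes\sigma_\lambda$, with each $V_{[\lambda]}$ irreducible \cite[Chapter V]{Weyl}. The summands are absolutely irreducible and defined over $\RR$. In both settings we call these tensors \emph{traceless}.

\begin{lm}\label{lm:Traceless}
In the ranges above, the following hold.
\begin{enumerate}
\item The traceless tensors in $U^{\otimes p}\otimes V^{\otimes q}$ are spanned by the $\GL(V)$-orbit of $u_1\otimes\cdots\otimes u_p\otimes e_{p+1}\otimes\cdots\otimes e_{p+q}$.
\item For $K=\RR$, the traceless tensors in $V^{\otimes p}$ are spanned by the $\OO(V)$-orbit of $e_1\otimes\cdots\otimes e_p$.
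\item The traceless part of $\Schur_\lambda U\otimes V$ is $\GL(V)$-irreducible. For $K=\RR$, the traceless part of any copy of $\Schur_\lambda V$ in $V^{\otimes p}$ is $\OO(V)$-irreducible.
\end{enumerate}
\end{lm}

\begin{proof}
In (1) and (2), the span of the orbit consists of traceless tensors. Permuting the factors of the given tensor amounts to applying a permutation matrix. So the span is stable under $S_p\times S_q$, respectively $S_p$, and it contains the regular representation of that group. It therefore contains every summand. For (3), each of the spaces is the image of a primitive idempotent of the group algebra, and we apply this idempotent to the decomposition.
\end{proof}

Write $t_{abc}:=T(e_a,e_b,e_c)$, and let $R_T\in\Lambda^2U\otimes\Lambda^2V$ be the tensor of $G_T$. Its coordinates are
\[
R_{ab,cq}=\sum_pt_{abp}\bar t_{cqp}.
\]
Put $g_{ij}:=u_{ij}\otimes e_{ij}$. For $T=u_{ijl}$ the tensor $R_T$ is $\rho_{ijl}:=g_{ij}+g_{il}+g_{jl}$, and
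\begin{equation}\label{eq:Invert}
6g_{12}=2(\rho_{123}+\rho_{124}+\rho_{125}+\rho_{345})-\sum_{i=1}^2\ \sum_{3\leq j<l\leq5}\rho_{ijl}.
\end{equation}

For $K=\RR$, let $\Curv(V)\subseteq S^2(\Lambda^2V)$ be the space of algebraic curvature tensors, those whose cyclic sum over the first three indices vanishes. The Jacobi identity says exactly that $R_T\in\Curv(V)$. A curvature tensor is determined by its sectional curvatures, so $\Curv(V)$ is spanned by the tensors $(x\wedge y)^{\otimes2}$ with $x,y$ orthonormal.

\begin{prop}\label{prop:QuadricHull}
Let $K=\RR$ and $n\geq6$. If $T$ satisfies the Jacobi identity, then it satisfies every equation of $X$ of degree at most two.
\end{prop}

\begin{proof}
Let $L\subseteq S^2(\Lambda^3V)$ be the span of the $S\otimes S$ with $S\in X$. We must show that $T\otimes T\in L$. By \eqref{eq:Invert}, the contraction $S\otimes S\mapsto R_S$ maps $L$ onto $\Curv(V)$. So $T\otimes T$ differs from an element of $L$ by an element of the kernel of this contraction. Such an element is traceless. By Lemma~\ref{lm:Traceless}(2), it is a linear combination of $\OO(V)$-translates of the symmetric product $u_{123}\cdot u_{456}$. This product lies in $L$, as one sees from $S=u_{123}\pm u_{456}$.
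\end{proof}

\subsection{Dimension at least nine}

Call $T$ \emph{admissible} if it satisfies the Jacobi identity (for $K=\RR$) or the Casimir identity (for $K=\CC$). The elements of $X$ are admissible. Real admissible tensors satisfy the Casimir identity too, since $-2(Hx|y)$ is the Killing form, which is invariant.

\begin{prop}\label{prop:CubicHull}
Let $n\geq9$. The common zeros of all equations of $X$ of degree at most three are exactly the admissible tensors.
\end{prop}

\begin{proof}
Admissibility is expressed by such equations, which gives one inclusion. For the other, consider the tensors $\Phi_0(T),\ldots,\Phi_3(T)$ with coordinates
\begin{align*}
\Phi_0(T)_{abp,cqr,ghs}&=t_{abp}\,\bar t_{cqr}\,t_{ghs},&
\Phi_1(T)_{ab,cq,ghs}&=R_{ab,cq}\,t_{ghs},\\
\Phi_2(T)_{ab,c,gh}&=\sum_{p,q}t_{abp}\,\bar t_{cqp}\,t_{ghq},&
\Phi_3(T)_{b,gh}&=2\,T(He_b,e_g,e_h).
\end{align*}
Then $\Phi_{j+1}=\gamma_j\Phi_j$, where $\gamma_0$ contracts $p$ with $r$, $\gamma_1$ contracts $q$ with $s$, and $\gamma_2$ contracts $a$ with $c$. Let $L_j$ be the $K$-linear span of $\Phi_j(X)$, so that $\gamma_jL_j=L_{j+1}$. Put $\Gamma:=\OO(V)$ for $K=\RR$ and $\Gamma:=\GL(V)$ for $K=\CC$. Each $L_j$ is $\Gamma$-stable; over $\CC$ this follows from stability under the unitary group.

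It suffices to prove that $\Phi_0(T)\in L_0$ for admissible $T$. Indeed, a real cubic form, or a complex form of bidegree $(2,1)$, is a linear function of $\Phi_0(T)$. Bidegree $(1,2)$ follows by conjugation, and there are no equations of bidegree $(3,0)$ or $(0,3)$ by Lemma~\ref{lm:Secant}. An equation of lower degree can be multiplied by a power of a linear form that does not vanish at $T$.

The tensor $\Phi_2(T)$ changes sign when the pairs $ab$ and $gh$ are exchanged, so we regard it as an element of $\Lambda^2(\Lambda^2U)\otimes V$. For $K=\RR$, let $B$ be the subspace of this space where the cyclic sum over $a,b,c$ vanishes. For admissible $T$ we then have $\Phi_j(T)\in M_j$, where
\[
\begin{array}{c|ccc}
&M_0&M_1&M_2\\ \hline
K=\RR&S^3(\Lambda^3V)&\Curv(V)\otimes\Lambda^3V&B\\
K=\CC&S^2(\Lambda^3U)\otimes\Lambda^3V&\Lambda^2U\otimes\Lambda^2V\otimes\Lambda^3U&\Lambda^2(\Lambda^2U)\otimes V.
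\end{array}
\]
In particular $L_j\subseteq M_j$. We claim that
\begin{equation}\label{eq:Kernel}
M_j\cap\ker\gamma_j\subseteq L_j\qquad\text{for }j=0,1,2.
\end{equation}

Assume the claim for now. For a product tensor $S$ we have $\Phi_3(S)=2\|S\|^2S$, so $L_3$ contains $\Lambda^3U$. The Casimir identity says that $\Phi_3(T)$ is alternating, hence $\Phi_3(T)\in L_3$. If $\Phi_{j+1}(T)\in L_{j+1}=\gamma_jL_j$, then $\Phi_j(T)$ differs from an element of $L_j$ by an element of $M_j\cap\ker\gamma_j$, and so $\Phi_j(T)\in L_j$. Descending from $j=2$ to $j=0$ proves the proposition. It remains to prove \eqref{eq:Kernel}.

\smallskip
\emph{The case $j=0$.} By the symmetries of $M_0$, an element of $M_0\cap\ker\gamma_0$ is traceless. Apply Lemma~\ref{lm:Traceless}(1) or (2), which is possible since $n\geq9$, and project onto $M_0$. This writes the element as a combination of $\Gamma$-translates of $(u_{123}\cdot u_{456})\otimes e_{789}$ over $\CC$, and of $u_{123}\cdot u_{456}\cdot u_{789}$ over $\RR$. Up to a nonzero factor, this tensor is the coefficient of $\lambda_1\lambda_2\bar\lambda_3$ in $\Phi_0(\lambda_1u_{123}+\lambda_2u_{456}+\lambda_3u_{789})$. So it lies in $L_0$.

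\smallskip
\emph{The case $j=1$.} For $a<b<c\leq5$, the coefficient of $|\lambda_1|^2\lambda_2$ in $\Phi_1(\lambda_1u_{abc}+\lambda_2u_{678})$ is $\rho_{abc}\otimes u_{678}$. By \eqref{eq:Invert},
\begin{equation}\label{eq:Seed}
u_{12}\otimes e_{12}\otimes u_{678}\in L_1.
\end{equation}

Let $K=\CC$. Then $M_1\cap\ker\gamma_1$ is the tensor product of $\Lambda^2U$ with the traceless part of $\Lambda^2V\otimes\Lambda^3U$. By Lemma~\ref{lm:Traceless}(1), it is spanned by the $\Gamma$-translates of $\Lambda^2U\otimes e_{12}\otimes u_{678}$. Take $\alpha\in u_1+\langle u_3,\ldots,u_n\rangle$ and $\beta\in u_2+\langle u_3,\ldots,u_n\rangle$. The element of $\Gamma$ that sends $u_1,u_2$ to $\alpha,\beta$ and fixes the other $u_i$ also fixes $e_1$ and $e_2$. Hence $(\alpha\wedge\beta)\otimes e_{12}\otimes u_{678}\in L_1$. These $\alpha\wedge\beta$ span $\Lambda^2U$, as required.

Let $K=\RR$. An element of $M_1\cap\ker\gamma_1$ is killed by every contraction of one of the first four factors with one of the last three. View it in $U^{\otimes4}\otimes V^{\otimes3}$. By Lemma~\ref{lm:Traceless}(1), it lies in the sum of the spaces $(E^\perp)^{\otimes4}\otimes E^{\otimes3}$ with $\dim E=3$. Projecting onto $M_1$ with an idempotent in the group algebra of $S_4\times S_3$, we find that it lies in the sum of the spaces $\Curv(E^\perp)\otimes\Lambda^3E$. Each of these is spanned by $\Gamma$-translates of \eqref{eq:Seed}.

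\smallskip
\emph{The case $j=2$.} We show that $M_2\cap\ker\gamma_2$ is an irreducible $\Gamma$-module that meets $L_2$ nontrivially. For the latter, take $S_\theta:=u_1\wedge u_2\wedge(\cos\theta\,u_3+\sin\theta\,u_4)$. Since $\Phi_3(S_\theta)=2S_\theta$, the tensor
\[
\Phi_2(S_\theta)-\cos\theta\,\Phi_2(S_0)-\sin\theta\,\Phi_2(S_{\pi/2})
\]
lies in $L_2\cap\ker\gamma_2$. Its coordinate $(31,3,23)$ is $\cos^3\theta-\cos\theta$, which is nonzero for $\theta=\pi/4$.

Over $\CC$, irreducibility follows from Lemma~\ref{lm:Traceless}(3), because $\Lambda^2(\Lambda^2U)=\Schur_{211}U$. Over $\RR$, it follows from the same lemma once we show that $B\cong\Schur_{311}V$ and that every element of $B\cap\ker\gamma_2$ is traceless.

By Pieri's rule,
\[
\Lambda^2(\Lambda^2V)\otimes V=\Schur_{311}V\oplus\Schur_{221}V\oplus\Schur_{2111}V.
\]
Write $\curlywedge$ for the product in $\Lambda^2(\Lambda^2V)$. Then $B$ is the kernel of the $\GL(V)$-equivariant map
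\[
J\colon(\alpha\curlywedge\beta)\otimes v\longmapsto(\alpha\wedge v)\otimes\beta-(\beta\wedge v)\otimes\alpha\ \in\Lambda^3V\otimes\Lambda^2V.
\]
This map sends $(e_{12}\curlywedge e_{13})\otimes e_2$ to $e_{123}\otimes e_{12}$, a highest weight vector of weight $(2,2,1)$. Its composition with $\xi\otimes(x\wedge y)\mapsto(\xi\wedge x)\otimes y-(\xi\wedge y)\otimes x$ sends $(e_{12}\curlywedge e_{13})\otimes e_4$ to $2e_{1234}\otimes e_1$, a highest weight vector of weight $(2,1,1,1)$. So $J$ is injective on the last two summands. As $B\supseteq L_2\neq0$, we get $B=\Schur_{311}V$.

Finally, let $\Theta\in B\cap\ker\gamma_2$. By the symmetries of $\Theta$, every contraction is zero or equals $\tau_{bch}:=\sum_a\Theta_{ab,c,ah}$ up to sign. The cyclic identity gives $\tau_{bch}=\tau_{cbh}$, and exchanging the two pairs gives $\tau_{bch}=-\tau_{hcb}$. No one-dimensional representation of $S_3$ takes different values on two transpositions, so $\tau=0$. This completes the proof of \eqref{eq:Kernel}.
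\end{proof}

\begin{proof}[Proof of the Main Theorem for alternating three-tensors]
For $n=6,7$ over $\RR$, and for $n=6,7,8$ over $\CC$, combine Lemma~\ref{lm:Pfaff} and Propositions~\ref{prop:SmallR} and~\ref{prop:SmallC} with Proposition~\ref{prop:Lower}. The same results give $\delta\leq3$ for $n=8$ over $\RR$, and Theorem~\ref{thm:BDHR} gives $\delta\leq4$ for all $n$.

For the remaining lower bounds, let $T$ be the three-form of the Lie algebra $\mathfrak{su}_3\oplus\RR^{n-8}$ with an invariant inner product, complexified if $K=\CC$. It is admissible. Its flattening rank is $8$, which is not divisible by $3$, so $T\notin X$. Proposition~\ref{prop:QuadricHull} now gives $\delta\geq3$ for $n=8$ over $\RR$, and Proposition~\ref{prop:CubicHull} gives $\delta\geq4$ for $n\geq9$ over both fields.
\end{proof}

\section{Higher-order tensors}\label{sec:Higher}

In this section $K=\CC$, and $T$ is an alternating form of order $d\geq4$. The equations of \cite{BDHR} are pulled back from order three, where quartics cannot be avoided. The following identities make use of the additional arguments instead.

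\begin{lm}\label{lm:Cubics}
If $T$ is udeco, then
\begin{enumerate}
\item[(A)] for every $c\in V$, the form $T_c$ satisfies the Casimir identity with respect to its own operator $H_{T_c}$; and
\item[(B)] $T_{(Hx)\wedge y}=T_{G(x\wedge y)}$ for all $x,y\in V$.
\end{enumerate}
\end{lm}

Both conditions are systems of equations of bidegree $(2,1)$ in $T$.

\begin{proof}
Contracting the terms of $T$ with $c$ shows that $T_c$ is udeco, which gives (A). By \eqref{eq:HG}, both sides of (B) equal $\sum_i|\lambda_i|^2\lambda_i(\varepsilon_i)_{x\wedge y}$.
\end{proof}

\begin{prop}\label{prop:Higher}
Conversely, if $T$ satisfies {\upshape(A)} and {\upshape(B)}, then $T$ is udeco.
\end{prop}

As in Papadopoulos's proof of Theorem~\ref{thm:Nagy}, we recover a term of $T$ from a summand of one contraction. The Jacobi identity used there is not available. Its place is taken by polarisation in $c$ and $\bar c$ separately.

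\begin{proof}
The right-hand side of (B) is antisymmetric in $x,y$, so $T$ satisfies the Casimir identity. Both hypotheses pass to the summands of a splitting. By Lemma~\ref{lm:Central}(1) and scaling, we may therefore assume that $T$ is nonzero and indecomposable with $H=1$. We must show that $n=d$. Now (B) reads $T_\omega=T_{G\omega}$, and taking inner products with all $T_\eta$ gives
\begin{equation}\label{eq:Proj}
G^2=G.
\end{equation}

\emph{Step 1: polarisation.} For $v,w\in V$, define an endomorphism $N_{v,w}$ of $V$ by
\[
(N_{v,w}x|p)=(T_{v\wedge x}|T_{w\wedge p}).
\]
It depends linearly on $v$ and semilinearly on $w$, and $N_{c,c}=H_{T_c}$. Condition (A) is the case $w=c$ of
\begin{equation}\label{eq:Pol1}
T(c,N_{c,w}x,y,\ldots)=T(c,x,N_{c,w}y,\ldots).
\end{equation}
A polynomial in $c$ and $\bar w$ that vanishes for $w=c$ is zero, so \eqref{eq:Pol1} holds for all $c,w$. The dots stand for $d-3\geq1$ arguments.

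Fix $c$ with $S:=T_c\neq0$, and put $Q:=H_S$. In \eqref{eq:Pol1}, substitute $(c+tv,c)$ for $(c,w)$ and take the coefficient of $t$. We obtain
\begin{equation}\label{eq:Pol2}
T(v,Qx,y,\ldots)+S(N_{v,c}x,y,\ldots)=T(v,x,Qy,\ldots)+S(x,N_{v,c}y,\ldots).
\end{equation}
By (A) and Lemma~\ref{lm:Central}(1), $S$ splits along a decomposition
\[
V=Y\oplus W_1\oplus\cdots\oplus W_r,
\]
where $Y=\ker Q=\{y\mid S_y=0\}$, each $S|_{W_i}$ is indecomposable, and $Q$ is a positive scalar on each $W_i$. Note that $c\in Y$. Put $W:=W_1$, let $P$ be the orthogonal projection onto $W$, and let $\kappa>0$ be the eigenvalue of $Q$ on $W$. Since $S|_W\neq0$, we have $\dim W\geq d-1$.

\smallskip
\emph{Step 2: there is a nonzero $z\in Y$ such that}
\begin{equation}\label{eq:z}
T_{y\wedge x}=(y|z)\,S_x\qquad\text{for all }y\in Y,\ x\in W.
\end{equation}
For such $x,y$ and any $v\in V$, equation \eqref{eq:Pol2} becomes
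\[
\kappa\,T(v,x,y,\ldots)=S(x,N_{v,c}y,\ldots).
\]
The right-hand side vanishes when the last argument is orthogonal to $W$. So the alternating form $T_{y\wedge x}$ is supported on $W$. The left-hand side is antisymmetric in $v,x\in W$, which means that $v\mapsto PN_{v,c}y$ is central for $S|_W$. By Lemma~\ref{lm:Central}(2) it is a scalar. Hence $T_{y\wedge x}=\ell(y)S_x$, with $\ell(y)\in\CC$ independent of $x$. The function $\ell$ is linear on $Y$ and $\ell(c)=1$, which proves \eqref{eq:z}.

\smallskip
\emph{Step 3: we have}
\begin{equation}\label{eq:Perp}
(S_x|T_{q\wedge p})=0\qquad\text{for all }x\in W,\ p,q\in Y^\perp.
\end{equation}
By \eqref{eq:Pol1} and Lemma~\ref{lm:Central}(2), $PN_{c,w}|_W$ is a scalar $m(w)$ for every $w\in V$. Next, in \eqref{eq:Pol1} take $x\in W$, and take $y$ and the dotted arguments in some $W_i$ with $i\neq1$. The right-hand side vanishes, so $N_{c,w}x\perp W_i$. Together these facts give
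\[
(S_x|T_{w\wedge p})=(N_{c,w}x|p)=m(w)(x|p)\qquad(x\in W,\ p\in Y^\perp,\ w\in V).
\]
Given $q\in Y^\perp$, choose a unit vector $x\in W$ orthogonal to $q$. Then
\[
m(q)=(S_x|T_{q\wedge x})=-(S_x|T_{x\wedge q})=-m(x)(x|q)=0,
\]
which proves \eqref{eq:Perp}.

\smallskip
\emph{Step 4: $\kappa\|z\|^2=1$.} We claim that for $x\in W$ and all $p,q\in V$,
\[
(T_{p\wedge q}|S_x)=\kappa\,(p\wedge q|z\wedge x).
\]
Both sides are bilinear and alternating in $p,q$, so three cases suffice. If $p,q\in Y^\perp$, both sides vanish, by \eqref{eq:Perp} and since $z\in Y$. If $p\in Y$ and $q\in W$, both equal $\kappa(p|z)(q|x)$, by \eqref{eq:z}. If $p\in Y$ and $q\perp W$, the right-hand side vanishes. So does the left-hand side, because $S_x$ is supported on $W$, while \eqref{eq:z} shows that $T_{p\wedge q}$ restricts to zero on $W$.

Since $T_{z\wedge x}=\|z\|^2S_x$, the claim says that $G(z\wedge x)=\kappa\|z\|^2\,z\wedge x$. By \eqref{eq:Proj}, this positive eigenvalue is $1$.

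\smallskip
\emph{Step 5: conclusion.} Put $e_0:=z/\|z\|$. By \eqref{eq:z}, $T_{e_0}|_W=\|z\|\,S|_W$. Taking the trace of $Q$ on $W$ gives $(d-1)\|S|_W\|^2=\kappa\dim W$. Therefore
\[
1=\|T_{e_0}\|^2\geq\|T_{e_0}|_W\|^2=\frac{\kappa\|z\|^2\dim W}{d-1}=\frac{\dim W}{d-1}\geq1.
\]
So $W$ has an orthonormal basis $e_1,\ldots,e_{d-1}$, and $|T(e_0,\ldots,e_{d-1})|=1$. Extend these $d$ vectors to an orthonormal basis of $V$. As $\|T_{e_i}\|=1$, no other nonzero coordinate of $T$ involves any of the indices $0,\ldots,d-1$. Thus $T$ splits along $\langle e_0,\ldots,e_{d-1}\rangle$ and its orthogonal complement. By indecomposability, $n=d$.
\end{proof}

\begin{re}
Condition (B) cannot be weakened to the Casimir identity for $T$. Consider the sum of the coordinate four-forms on $\CC^{13}$ indexed by the lines of the projective plane over $\mathbb{F}_3$. It has $H=4$ and $G=1$, so it satisfies the Casimir identity and (A). But its flattening rank is $13$, so it is not udeco.
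\end{re}

\begin{proof}[Proof of the Main Theorem in the remaining cases]
For alternating tensors of order $d\geq4$, Lemma~\ref{lm:Cubics} and Proposition~\ref{prop:Higher} give $\delta\leq3$ over $\CC$, and Theorem~\ref{thm:Nagy} gives $\delta\leq2$ over $\RR$. For ordinary and symmetric tensors the same upper bounds are part of Theorem~\ref{thm:BDHR}. Proposition~\ref{prop:Lower} supplies the matching lower bounds.
\end{proof}

\section{Concluding remarks}\label{sec:Concluding}

The Main Theorem concerns real zero sets. It has no counterpart for the ideal $I(X)$ of all real polynomials vanishing on $X$. Over $\RR$ the reason is the presence of tensors on isotropic subspaces, which were already used in \cite{BDS} to produce extra solutions of Robeva's quadrics.

\begin{prop}\label{prop:Ideal}
Fix $d\geq3$ and one of the six scenarios, and let all underlying spaces have dimension $n$. Put $r:=n$ over $\CC$ and $r:=\lfloor n/2\rfloor$ over $\RR$. Put $s:=\lfloor r/d\rfloor$ for alternating tensors and $s:=r$ otherwise. For all sufficiently large $n$, the ideal $I(X)$ is not generated in degrees at most $s$.
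\end{prop}

\begin{proof}
The complex zero set of $I(X)$ is the Zariski closure of $X$ in $\CC\otimes_\RR\cT$. Its dimension is $\dim_\RR X\leq2dn^2$. It suffices to find a linear subspace, of dimension growing like $n^d$, on which every $f\in I(X)$ of degree at most $s$ vanishes.

For $K=\CC$, the complexification consists of pairs $(T,T')$, with $T'$ in the role of $\bar T$. The polynomial $f(T,0)$ is the sum of the components of $f$ of bidegrees $(a,0)$, and these are zero by Lemma~\ref{lm:Secant}. So the subspace $T'=0$ works.

For $K=\RR$, extend the inner product bilinearly and choose an isotropic subspace $N\subseteq\CC^n$ of dimension $r$. The real orthogonal group is Zariski dense in the complex one. So $f$ vanishes on all complex orthogonal decompositions built from non-isotropic vectors. For any basis $v_1,\ldots,v_r$ of $N$ there are $v_i'$ with $(v_i'|v_j')=0$ and $(v_i|v_j')=\delta_{ij}$. The vectors $v_i+\epsilon v_i'$ are pairwise orthogonal, and non-isotropic for $\epsilon\neq0$. In the ordinary case, make such a choice independently in each factor. Letting $\epsilon\to0$, we see that $f$ vanishes on a dense set of sums of $s$ product tensors on $N$. By Lemma~\ref{lm:Secant}, it vanishes on the whole space of tensors of the given type on $N$.
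\end{proof}

Two questions are left open. First, Proposition~\ref{prop:Ideal} gives only a linear lower bound for the degree in which $I(X)$ is generated, and we do not know the true rate of growth. Second, we do not know whether (A), (B) and their conjugates span all cubic equations of the alternating udeco tensors of order $d\geq4$ when $n$ is large.

\end{document}
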